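# A trace proof of the Chen–Mazorchuk theorem on Serre functors for Lie superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Mazorchuk showed that the Nakayama functor of parabolic category $\mathcal O$ for a quasi-reductive Lie superalgebra sends a projective-injective module $P$ to $S^{\rm top}(\mathfrak g_1)^*\otimes P$. We give a short proof based on an explicit trace. It does not assume the Lie algebra case. It is functorial for all weights, so it also proves their conjecture on the symmetry of the whole category of projective-injective modules.

## 1. Introduction

Let $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$ be a finite-dimensional complex Lie superalgebra. Assume that it is *quasi-reductive*: the even part $\mathfrak g_0$ is reductive and acts semisimply on the odd part $\mathfrak g_1$. Homomorphisms of supermodules are even.

Fix a parabolic subalgebra $\mathfrak p$. The category $\mathcal O^{\mathfrak p}$ consists of the $\mathfrak g$-supermodules whose restriction to $\mathfrak g_0$ lies in the usual parabolic category $\mathcal O^{\mathfrak p_0}$. Let $\mathcal{PI}^{\mathfrak p}$ be its full subcategory of projective-injective modules, and $\mathcal{PI}^{\mathfrak p}_{\rm int}$ the subcategory of those with integral weights.

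Let $S=S^{\rm top}(\mathfrak g_1)$. This is the top exterior power of the vector space $\mathfrak g_1$, placed in parity $\dim\mathfrak g_1$. It is a $\mathfrak g$-module with $\mathfrak g_1$ acting by zero, as the proof of Lemma 4 also shows. Put $E=S^*$.

The *Nakayama functor* $\mathbf N$ is the right exact endofunctor of $\mathcal O^{\mathfrak p}$ with
$$\operatorname{Hom}_{\mathfrak g}(M,\mathbf NP)\cong\operatorname{Hom}_{\mathfrak g}(P,M)^*,$$
naturally in $M$ and in projective $P$. The *Serre functor* $\mathbb S$ on perfect complexes is its left derived functor, so it applies $\mathbf N$ termwise to bounded complexes of projectives. A linear category is *symmetric* if $\operatorname{Hom}(Q,P)\cong\operatorname{Hom}(P,Q)^*$ naturally in $P$ and $Q$.

**Theorem.**

**(I)** *There is an isomorphism*
$$\operatorname{Hom}_{\mathfrak g}(M,E\otimes P)\cong\operatorname{Hom}_{\mathfrak g}(P,M)^*,$$
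*natural in $M\in\mathcal O^{\mathfrak p}$ and $P\in\mathcal{PI}^{\mathfrak p}$. Hence $\mathbf N\cong E\otimes-$ as functors on $\mathcal{PI}^{\mathfrak p}$.*

**(II)** *The following are equivalent:*

- (a) *$\mathcal{PI}^{\mathfrak p}_{\rm int}$ is symmetric.*
- (b) *The restriction of $\mathbb S$ to perfect complexes over $\mathcal{PI}^{\mathfrak p}_{\rm int}$ is isomorphic to the identity.*
- (c) *$E$ is the trivial even module.*
- (d) *$\mathcal{PI}^{\mathfrak p}$ is symmetric.*

### Previous results

For semisimple Lie algebras, symmetry was conjectured by Khovanov and proved for regular integral blocks by Mazorchuk and Stroppel [MS]. See Hu and Lam [HL] for singular blocks. Brundan and Stroppel [BS] proved it for finite-dimensional $\mathfrak{gl}(m|n)$-modules. Mazorchuk and Miemietz [MM] treated Lie algebras and many classical superalgebras using Harish-Chandra bimodules. Coulembier [Co] described Serre functors for superalgebras by twisting functors. Chen, Cheng and Coulembier [CCC] computed the socles of projective-injective modules.

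The best general result I know is [CM, Theorem 1], due to Chen and Mazorchuk. It states that $\mathbf NP\cong E\otimes P$ for each $P\in\mathcal{PI}^{\mathfrak p}$, and that (a), (b) and (c) are equivalent. Its proof realizes $\mathbf N$ in three ways: through an equivalence with Harish-Chandra bimodules, through derived twisting functors, and through derived Enright completions. It also uses partial coapproximation and the known descriptions of the Nakayama functor for $\mathfrak g_0$.

### What is new

The proof below uses none of those constructions and no earlier case of the theorem. We define a trace on the $\mathfrak g_0$-finite *linear* endomorphisms of $P$ by the single formula (3). Elements of $\mathfrak g$ act by such endomorphisms, so the associated supertrace is automatically $\mathfrak g$-invariant. Comparing invariants with coinvariants then produces the twist by $E$.

Beyond the basic theory of category $\mathcal O$, we quote only two classical facts about dominant Verma modules, (A) and (B) below. The proofs in [MM] and [CM] also start from these two facts.

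The conclusion is stronger as well. For general $\mathfrak g$, naturality in (I) is obtained in [CM] only for integral weights, and the equivalence (c)⇔(d) is [CM, Conjecture 2].

Several ideas are borrowed. Controlling everything by a dominant Verma module goes back to [BG] and [Kh], and the simple socle of that module is also used in [MM]. Lemma 1 reproves part of Irving's theorem [Ir]. The trace is of Hattori–Stallings type. Lemma 4 is a form of invariant integration on a supergroup (compare [Go] and [GKP1]), and we use it in the spirit of the modified traces of [GKP2].

## 2. A trace for the Lie algebra $\mathfrak g_0$

In this section modules are ungraded $\mathfrak g_0$-modules, and $V$ denotes a finite-dimensional semisimple one.

Fix a coset $\Lambda$ of the group of integral weights. Let $\mathcal A$ be the category of modules in $\mathcal O^{\mathfrak p_0}$ with weights in $\Lambda$, and assume $\mathcal A\neq0$. We use the following basic properties [Hu, Chapters 3 and 9]:

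- Objects have finite length, and Hom spaces are finite-dimensional.
- There is an exact duality $M\mapsto M^\vee$ fixing the simple modules.
- There are enough projectives, and they have filtrations by parabolic Verma modules.
- The functor $V\otimes-$ preserves $\mathcal A$, its projectives and its injectives.

For $M,N\in\mathcal A$, let $\mathcal L(M,N)$ be the sum of all finite-dimensional semisimple submodules of $\operatorname{Hom}_{\mathbb C}(M,N)$ under the adjoint action. These spaces are closed under composition, and
$$\operatorname{Hom}_{\mathfrak g_0}(V,\mathcal L(M,N))=\operatorname{Hom}_{\mathfrak g_0}(V\otimes M,N)=\operatorname{Hom}_{\mathfrak g_0}(M,V^*\otimes N).\tag{1}$$
In particular, each simple module has finite multiplicity in $\mathcal L(M,N)$.

Since $\mathcal A\ne0$, the weights in $\Lambda$ are integral on the coroots of the Levi factor of $\mathfrak p_0$. By adding integer multiples of fundamental weights, choose $\lambda\in\Lambda$ that vanishes on those coroots and has nonnegative real part on all simple coroots. If $\Lambda$ is integral, take $\lambda=0$. Then $\lambda$ is dominant and regular for the dot action. Put
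$$\Delta=U(\mathfrak g_0)\otimes_{U(\mathfrak p_0)}\mathbb C_\lambda,\qquad \nabla=\Delta^\vee .$$
These are the projective cover and the injective hull in $\mathcal A$ of the simple module of highest weight $\lambda$. The space $\operatorname{Hom}_{\mathfrak g_0}(\Delta,\nabla)$ is one-dimensional. The two classical facts are:

**(A)** *Every object of $\mathcal A$ is a quotient of some $V\otimes\Delta$.*

**(B)** *Every element of $\mathcal L(\Delta,\Delta)$ is the action of an element of $U(\mathfrak g_0)$.*

With the Verma module $M(\lambda)$ in place of $\Delta$, (A) follows from [BG, Theorem 3.3]. It passes to $\Delta$ by adjunction, since every map from $M(\lambda)$ to an object of $\mathcal A$ factors through $\Delta$. Fact (B) holds for every quotient of a dominant Verma module [Ja, 6.9(10)]. The centre of $\mathfrak g_0$ causes no difficulty, because it acts semisimply and may act on $V$ by arbitrary characters.

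### A map from $\nabla$ to $\Delta$

Let $\mathfrak u$ be the nilradical of the parabolic subalgebra opposite to $\mathfrak p_0$. Call a module *torsion* if every vector is killed by a nonzero element of $U(\mathfrak u)$, and *torsion-free* if no nonzero vector is.

As $U(\mathfrak u)$ is a domain, an object of $\mathcal A$ is torsion exactly when all its composition factors are. As $\mathfrak u$ acts nilpotently on $V$, the $\mathfrak u$-module $V\otimes M$ is an iterated extension of copies of $M$. So $V\otimes-$ preserves torsion modules and torsion-free modules.

The module $\Delta$ is free of rank one over $U(\mathfrak u)$. By (A), all projectives in $\mathcal A$ are therefore torsion-free. Every proper quotient of $\Delta$ is torsion, because any two nonzero left ideals of a Noetherian domain have nonzero intersection.

Choose a simple submodule $L\subseteq\Delta$ and define
$$\phi:\ \nabla\twoheadrightarrow L^\vee\cong L\hookrightarrow\Delta .$$
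Its cokernel $\Delta/L$ and its kernel $(\Delta/L)^\vee$ are torsion.

**Lemma 1.**

(i) *If $I\in\mathcal A$ is injective and $T\in\mathcal A$ is torsion, then $\mathcal L(I,T)=0$.*

(ii) *Let $P\in\mathcal A$ be projective with no nonzero torsion quotient. Then $P$ is injective, and there are finitely many $a_i\in\mathcal L(\Delta,P)$ and $b_i\in\mathcal L(P,\nabla)$ with*
$$1_P=\sum_i a_i\,\phi\, b_i .\tag{2}$$

By (i), part (ii) applies to every projective-injective module.

*Proof.* (i) By (1) and duality,
$$\operatorname{Hom}_{\mathfrak g_0}(V,\mathcal L(I,T))\cong\operatorname{Hom}_{\mathfrak g_0}((V^*\otimes T)^\vee,I^\vee).$$
This vanishes because $(V^*\otimes T)^\vee$ is torsion and the projective module $I^\vee$ is torsion-free.

(ii) By (A), choose a surjection $q:V\otimes\Delta\to P$. The cokernel of $q(1\otimes\phi):V\otimes\nabla\to P$ is a quotient of $V\otimes(\Delta/L)$. It is thus torsion, and hence zero. So $q(1\otimes\phi)$ has a section $s$, and $P$ is a summand of the injective module $V\otimes\nabla$. For a basis $(v_i)$ of $V$, define $a_i$ and $b_i$ by $a_i(m)=q(v_i\otimes m)$ and $s(p)=\sum_i v_i\otimes b_i(p)$. Then (2) holds. ∎

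### The trace

Let
$$\varepsilon:\mathcal L(\Delta,\nabla)\to\operatorname{Hom}_{\mathfrak g_0}(\Delta,\nabla)\cong\mathbb C$$
be the equivariant projection onto the invariants. It kills $xc-cx$ for $x\in\mathfrak g_0$. Hence $\varepsilon(uc)=\varepsilon(cu)$ for all $u\in U(\mathfrak g_0)$ and $c\in\mathcal L(\Delta,\nabla)$.

**Lemma 2.**

(i) *For $M\in\mathcal A$, the pairing $(b,a)\mapsto\varepsilon(ba)$ on $\mathcal L(M,\nabla)\times\mathcal L(\Delta,M)$ is nondegenerate on both sides.*

(ii) *For $c,d\in\mathcal L(\Delta,\nabla)$ we have $\varepsilon(c\phi d)=\varepsilon(d\phi c)$.*

*Proof.* (i) For any $N\in\mathcal A$, composition
$$\operatorname{Hom}_{\mathfrak g_0}(N,\nabla)\times\operatorname{Hom}_{\mathfrak g_0}(\Delta,N)\to\operatorname{Hom}_{\mathfrak g_0}(\Delta,\nabla)$$
is nondegenerate, since $\Delta$ and $\nabla$ are the projective cover and injective hull of the same simple module.

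Take $N=V^*\otimes M$. By (1), the two arguments become homomorphisms $\beta:V^*\to\mathcal L(M,\nabla)$ and $\alpha:V\to\mathcal L(\Delta,M)$. Their composite becomes $\sum_j\beta(v_j^*)\alpha(v_j)$, for dual bases $(v_j)$ and $(v_j^*)$. So the image of a nonzero $\alpha$ or $\beta$ never lies in the corresponding radical of our pairing. Both radicals are submodules, and hence sums of such images. They therefore vanish.

(ii) By (B), there is $u\in U(\mathfrak g_0)$ acting on $\Delta$ as $\phi d$. On $\nabla$ we then have
$$\phi\,(d\phi-u)=u\phi-\phi u=0 .$$
So $d\phi-u$ lies in $\mathcal L(\nabla,\ker\phi)$, which is zero by Lemma 1(i). Thus $u$ acts on $\nabla$ as $d\phi$, and
$$\varepsilon(c\phi d)=\varepsilon(cu)=\varepsilon(uc)=\varepsilon(d\phi c).\qquad∎$$

**Proposition 3.** *For each projective-injective $P\in\mathcal A$ there is a linear form $\operatorname{tr}_P$ on $\mathcal L(P,P)$ with*
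$$\operatorname{tr}_P(a\phi b)=\varepsilon(ba)\qquad\text{for all } a\in\mathcal L(\Delta,P),\ b\in\mathcal L(P,\nabla).\tag{3}$$
*These forms have the following properties.*

(i) *If $Q$ is also projective-injective, then $\operatorname{tr}_Q(fg)=\operatorname{tr}_P(gf)$ for $f\in\mathcal L(P,Q)$ and $g\in\mathcal L(Q,P)$.*

(ii) *For every $M\in\mathcal A$, the pairing $(g,f)\mapsto\operatorname{tr}_P(gf)$ on $\mathcal L(M,P)\times\mathcal L(P,M)$ is nondegenerate on both sides.*

*Proof.* Choose a decomposition (2) and put $\operatorname{tr}_P(h)=\sum_i\varepsilon(b_iha_i)$. By Lemma 2(ii),
$$\operatorname{tr}_P(a\phi b)=\sum_i\varepsilon\big((b_ia)\phi(ba_i)\big)=\sum_i\varepsilon\big((ba_i)\phi(b_ia)\big)=\varepsilon(ba).$$

(i) We have $fg=\sum_i(fa_i)\phi(b_ig)$. So (3) for $Q$ gives $\operatorname{tr}_Q(fg)=\sum_i\varepsilon(b_igfa_i)=\operatorname{tr}_P(gf)$.

(ii) If $f\ne0$, then some $fa_i\neq0$ by (2). Lemma 2(i) gives $b$ with $\varepsilon(bfa_i)\ne0$. By (3), $g=a_i\phi b$ satisfies $\operatorname{tr}_P(gf)\neq0$.

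If $g\neq0$, then some $b_ig\ne0$. Choose $a$ with $\varepsilon(b_iga)\neq0$, and take $f=a\phi b_i$. ∎

## 3. Invariants and coinvariants

We return to supermodules. Restriction from $\mathfrak g$ to $\mathfrak g_0$ has a left adjoint $\operatorname{Ind}$ and a right adjoint $\operatorname{Coind}$. By PBW, on underlying $\mathfrak g_0$-modules they are tensoring with $\bigwedge\mathfrak g_1$ and with its dual. So they are exact and preserve the parabolic categories.

For a weight module $W$ with finite-dimensional weight spaces, there is a well-known isomorphism [BF]
$$\operatorname{Ind}W\cong\operatorname{Coind}(S\otimes W).\tag{4}$$
Indeed, projection to the top exterior degree is a $\mathfrak g_0$-map $\operatorname{Ind}W\to S\otimes W$. It is nonzero on every nonzero $\mathfrak g$-submodule, as one sees by multiplying a leading monomial by its complement. Its adjoint is therefore injective, and the two sides of (4) have the same character.

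Let $\mathcal F$ be the category of finite-dimensional $\mathfrak g$-modules that are semisimple over $\mathfrak g_0$.

**Lemma 4.** *Let $Y$ be a $\mathfrak g$-module that is a direct sum of finite-dimensional simple $\mathfrak g_0$-modules with finite multiplicities. Suppose that $\operatorname{Hom}_{\mathfrak g}(-,Y)$ and $\operatorname{Hom}_{\mathfrak g}(Y,-)$ are exact on $\mathcal F$. Then, naturally in $Y$,*
$$\operatorname{Hom}_{\mathfrak g}(S,Y)\cong\operatorname{Hom}_{\mathfrak g}(Y,\mathbb C)^* .$$

*Proof.* Let $W$ be a finite-dimensional simple $\mathfrak g_0$-supermodule. By adjunction and (4), $\operatorname{Ind}W$ is projective and injective among $\mathfrak g_0$-semisimple $\mathfrak g$-modules.

Choose an indecomposable summand $R$ of $\operatorname{Ind}\mathbb C$ with a nonzero map $\pi:R\to\mathbb C$. Being indecomposable, projective and injective, $R$ has a unique maximal submodule $\ker\pi$ and a unique simple submodule $D$. Identify $\operatorname{Hom}_{\mathfrak g}(R,\mathbb C)=\mathbb C\pi$ with $\mathbb C$. Consider the natural maps
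$$\operatorname{Hom}_{\mathfrak g}(D,Y)\longleftarrow\operatorname{Hom}_{\mathfrak g}(R,Y)\longrightarrow\operatorname{Hom}_{\mathfrak g}(Y,\mathbb C)^*$$
given by $y\mapsto y|_D$ and $y\mapsto(\xi\mapsto \xi y)$. All three spaces are finite-dimensional.

The left map is onto because $\operatorname{Hom}_{\mathfrak g}(-,Y)$ is exact. The right map is onto because, $R$ being projective, $\pi$ factors through every nonzero $\xi:Y\to\mathbb C$.

Both kernels consist of the non-injective maps $y$. For the left map this is clear. For the right map, suppose first that $y$ is injective. Then it has a retraction $r$, and $\xi=\pi r$ satisfies $\xi y\neq0$. Conversely, suppose $\xi y\ne0$. By exactness of $\operatorname{Hom}_{\mathfrak g}(Y,-)$, write $\xi=\pi r$ with $r:Y\to R$. Since $\pi ry\neq0$, the endomorphism $ry$ of $R$ is onto, hence bijective. So $y$ is injective.

Thus $\operatorname{Hom}_{\mathfrak g}(D,Y)\cong\operatorname{Hom}_{\mathfrak g}(Y,\mathbb C)^*$ naturally. To identify $D$, take $Y=\operatorname{Ind}W$ and use (4):
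$$\operatorname{Hom}_{\mathfrak g_0}(D,S\otimes W)\cong\operatorname{Hom}_{\mathfrak g_0}(W,\mathbb C)^* .$$
This holds for every simple $W$, so $D\cong S$ as a $\mathfrak g_0$-supermodule. As $D$ is one-dimensional, $\mathfrak g_1$ acts on it by zero. ∎

## 4. Proof of the theorem

### Part (I)

The category $\mathcal O^{\mathfrak p}$ is the direct sum of its parts indexed by the cosets $\Lambda$, and $E\otimes-$ preserves each part. So assume that $P$ and $M$ have weights in one coset $\Lambda$. Restriction has exact adjoints on both sides. Hence $P$, with its grading forgotten, is projective-injective in $\mathcal A$.

Since $\mathfrak g$ is semisimple over $\mathfrak g_0$, its elements act on $P$ and $M$ by operators in $\mathcal L(P,P)$ and $\mathcal L(M,M)$. So the supercommutator makes $\mathcal L(P,P)$ and
$$X=\mathcal L(P,M),\qquad Y=\mathcal L(M,P)$$
into $\mathfrak g$-modules. Composition $Y\otimes X\to\mathcal L(P,P)$ is a $\mathfrak g$-homomorphism.

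Let $\sigma\in\mathcal L(P,P)$ be the parity operator, and put $\operatorname{str}_P(h)=\operatorname{tr}_P(\sigma h)$. By Proposition 3(i), exactly as for matrices, $\operatorname{str}_P$ vanishes on odd operators and on supercommutators. Therefore
$$Y\otimes X\to\mathbb C,\qquad g\otimes f\mapsto\operatorname{str}_P(gf)$$
is an even $\mathfrak g$-invariant pairing. It is nondegenerate by Proposition 3(ii).

The $\mathfrak g_0$-isotypic components of $X$ and $Y$ are finite-dimensional. So the pairing identifies $X$ with the sum of all finite-dimensional semisimple $\mathfrak g_0$-submodules of $Y^*$. Hence, naturally in $V\in\mathcal F$,
$$\operatorname{Hom}_{\mathfrak g}(Y,V)\cong\operatorname{Hom}_{\mathfrak g}(V^*,X)\cong\operatorname{Hom}_{\mathfrak g}(P,V\otimes M).\tag{5}$$
Ordinary adjunction gives
$$\operatorname{Hom}_{\mathfrak g}(V,Y)\cong\operatorname{Hom}_{\mathfrak g}(V\otimes M,P).\tag{6}$$
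Since $P$ is projective and injective, both (5) and (6) are exact in $V$. So Lemma 4 applies to $Y$, and
$$\operatorname{Hom}_{\mathfrak g}(M,E\otimes P)\overset{(6)}{\cong}\operatorname{Hom}_{\mathfrak g}(S,Y)\cong\operatorname{Hom}_{\mathfrak g}(Y,\mathbb C)^*\overset{(5)}{\cong}\operatorname{Hom}_{\mathfrak g}(P,M)^* .$$

The first two isomorphisms are natural in $M$ and $P$. The last comes from the map $f\mapsto\operatorname{str}_P(-\circ f)$. This is visibly natural in $M$, and it is natural in $P$ by Proposition 3(i). Yoneda's lemma now gives $\mathbf N\cong E\otimes-$ on $\mathcal{PI}^{\mathfrak p}$. ∎

### Part (II)

Part (I) gives (c)⇒(d), and (d)⇒(a) is clear. By (I), each of (a) and (b) is equivalent to
$$E\otimes-\ \cong\ \mathrm{Id}\quad\text{on }\mathcal{PI}^{\mathfrak p}_{\rm int}.\tag{7}$$
For (a) this is Yoneda's lemma, and for (b) it holds because $\mathbb S$ acts termwise. It remains to deduce (c) from (7).

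Take $\lambda=0$. We first construct an exact sequence
$$0\to\Delta\to I^0\to I^1\tag{8}$$
with $I^0$ and $I^1$ projective-injective in $\mathcal A$. Its existence is known [St], but it also follows quickly from Lemma 1.

Let $I$ be the injective hull of a torsion-free module. The simple quotients of the projective module $I^\vee$ are the simple submodules of $I$, and none of these is torsion. By Lemma 1(ii), $I^\vee$ is injective. So $I$ is projective.

In particular, the injective hull $I^0$ of $\Delta$ is projective. Take a parabolic Verma filtration $(F_j)$ of $I^0$, and let $j$ be minimal with $\Delta\subseteq F_j$. The nonzero map $\Delta\to F_j/F_{j-1}$ is an isomorphism, because $0$ is maximal in its dot orbit. Thus $F_j=F_{j-1}\oplus\Delta$. It follows that $I^0/\Delta$ has a parabolic Verma filtration, and so is torsion-free. Its injective hull $I^1$ completes (8).

Place (8) in even degree and apply $\operatorname{Ind}$. By adjunction and (4), $\operatorname{Ind}I^0$ and $\operatorname{Ind}I^1$ are projective-injective. So $K=\operatorname{Ind}\Delta$ is the kernel of a map between objects of $\mathcal{PI}^{\mathfrak p}_{\rm int}$, and (7) yields $K\cong E\otimes K$.

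The surjection $\Delta\to\mathbb C$ gives a surjection $K\to\mathbb C$. Tensoring it with $E$ shows that
$$0\neq\operatorname{Hom}_{\mathfrak g}(K,E)=\operatorname{Hom}_{\mathfrak g_0}(\Delta,E).$$
Since $\Delta$ is generated by an even vector of weight $0$, the one-dimensional module $E$ is even of weight $0$. Hence it is trivial. ∎
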